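# TileHash: Optimal-Space Minimal Perfect Hashing of k-mers

Claude

*Autonomous unpublished manuscript*

## Abstract

A minimal perfect hash function (MPHF) numbers the keys of a set consecutively without storing them. For arbitrary keys this costs $\log_2 e\approx1.44$ bits per key. Pibiri, Shibuya and Limasset showed that fewer bits suffice when the keys are the length-$k$ substrings (*$k$-mers*) of a string, even if most adjacent $k$-mers must receive adjacent values. How many bits are necessary has remained open.

Consider a random string with $n$ $k$-mers over an alphabet of size $\sigma$, and let $g=k-\log_\sigma n$. We show that the optimal space is $\Theta(1/g)$ bits per $k$-mer. If $g\to\infty$ and $g=o(\log n)$, it is $(\log_2e+o(1))/g$. Our construction, TileHash, saves a factor $\Theta(\log g)$ over the best previous bound. The matching lower bound holds for every encoding.

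We also determine the price of locality. If at most an $\alpha/g$ fraction of adjacent $k$-mers may receive non-adjacent values, and $g\to\infty$, the optimum is $(\max\{0,1-\alpha\}+o(1))\log_2(n)/k$ bits per $k$-mer. For worst-case strings and $k\ge\log^2 n$, the optimum is $\Theta(\log(n)/k)$ bits per position, even without a locality requirement.

## 1 Introduction

Let $X$ be a string of length $n+k-1$ over an alphabet $\Sigma$ of size $\sigma$. Its *windows* are $x_t=X[t..t+k-1]$ for $t\in[n]$, and $K=\{x_1,\dots,x_n\}$ is its set of $k$-mers. An MPHF for $X$ is a function $h$ on $\Sigma^k$ that maps $K$ bijectively to $[|K|]$. A query sees only the $k$-mer and has no access to $X$. We call $t<n$ a *break* if $h(x_{t+1})\neq h(x_t)+1$.

Sequence analysis uses such functions to attach counts, colors or locations to $k$-mers [13, 14]. Few breaks are desirable because queries usually follow a string, and because neighboring $k$-mers tend to carry the same data.

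General key sets require about $n\log_2e$ bits [5, 12]. Pibiri, Shibuya and Limasset [14] observed that overlapping keys escape this bound, and began the study of how small an MPHF for $k$-mers can be. Their structure, LPHash, treats a run of about $w/2$ adjacent $k$-mers as one key and stores $\Theta(\log w)$ bits per run. A run is identified by a substring of length $k-w+1$, which should be unique in $X$. On a random string this limits $w$ to roughly the *surplus*

$$g=k-\log_\sigma n .$$

LPHash therefore takes $\Theta(n\log(g)/g)$ bits. To our knowledge, no lower bound was known, with or without a limit on breaks.

We close this gap from both sides. Our construction, *TileHash*, cuts the string into runs whose lengths can be computed from any one of their $k$-mers. Runs of equal length go into a common table, so that neither lengths nor offsets have to be stored. The remaining cost is that of an ordinary MPHF with one key per run.

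For the lower bound, we estimate the probability that one fixed function is an MPHF for a random string. After slightly more than $g$ steps, the current window shares too few characters with the earlier one to identify its place in the string. The function must then find an unused value by chance. We show that all these attempts succeed with probability at most $e^{-(1-o(1))n/g}$, outside a small set of atypical strings.

Section 2 fixes the model and Section 3 reviews further work. We describe TileHash in Section 4 and prove the matching bounds in Section 5. Section 6 determines the trade-off between space and breaks. Section 7 covers other inputs, and Section 8 concludes.

**Summary of Contributions.** All results assume $k=n^{o(1)}$. The first three concern random strings.

- The optimal space is $\Theta(n/g)$ bits once $g$ exceeds a constant. TileHash attains it with $O(k)$ query time.
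- For $g\to\infty$, at least $(\log_2e-o(1))\,n/g$ bits are needed. TileHash matches this constant when $g=o(\log n)$.
- For $g\to\infty$ and at most $\alpha n/g$ breaks, the optimum is $(\max\{0,1-\alpha\}+o(1))\,n\log_2(n)/k$ bits.
- For worst-case strings and $k\ge\log^2n$, the optimum is $\Theta(n\log(n)/k)$ bits.

## 2 Preliminaries

**Model.** The alphabet size $\sigma\ge2$ is fixed, $n\to\infty$, and $k=n^{o(1)}$. We write $\log$ for $\log_2$. Unless stated otherwise, $X$ is uniformly random.

A *$B$-bit scheme* is a decoder that turns each $B$-bit string into a function $\Sigma^k\to[n]$. It *succeeds* on $X$ if one of these functions is an MPHF for $X$. Let $S(n,k)$ be the least $B$ for which some scheme succeeds with probability at least $1/2$. Define $S(n,k,\varepsilon)$ in the same way, but require at most $\varepsilon n$ breaks. For strings without repeated $k$-mers, $\varepsilon$ is the locality parameter of [14], up to an additive $1/n$.

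The decoder may depend arbitrarily on $n$ and $k$ and may take unlimited time. Free random bits do not help, because they can be fixed by averaging.

**Repeats.** Let $d\geq 1$ and let $I$ be a set of positions. Revealing $X$ from left to right shows that

$$\Pr\big(X[i]=X[i+d]\text{ for all }i\in I\big)=\sigma^{-|I|}.\tag{1}$$

Thus two substrings of length $\ell$ at different positions are equal with probability $\sigma^{-\ell}$, even if they overlap. A window is *repeated* if it equals an earlier window. The expected number of repeated windows is at most $n^2\sigma^{-k}=n\sigma^{-g}$.

**Ordinary MPHFs and Retrieval.** Hagerup and Tholey [7] represent an MPHF for $z$ keys from $[u]$ in $z\log e+\log\log u+o(z+\log\log u)$ bits. Queries take constant time, and construction takes expected time $O(z+\log\log u)$.

Our keys are strings of length at most $k$, which we first map injectively to fingerprints of $O(\log n)$ bits [8]. This gives $z\log e+o(z)+O(\log n)$ bits and query time $O(k)$. Adding an array gives a *retrieval* structure, which returns a prescribed $\rho$-bit value for each key and takes $O(\rho z+\log n)$ bits.

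**Sparse Subsets.** Let $\Phi(a)=a\log(4n/a)+\log n$, which is increasing on $[0,n]$. A set of $a$ numbers from $[n]$ can be stored in $O(\Phi(a))$ bits with rank queries in $O(\log n)$ time [4].

The same space suffices to *mark* a subset $A$ of a key set $A'$, where $|A|=a\le n$ and $|A'|\le2n$. Marking means deciding membership in $A$ for queries from $A'$ (compare [1]). To do so, store a universal hash value of $\lceil\log(2n/a)\rceil$ bits for each key of $A$ by retrieval. In expectation, at most $a$ keys of $A'\setminus A$ retrieve their own hash value. We retry until there are at most $2a$, and separate them from $A$ by 1-bit retrieval.

These tools let us repair a function that is correct on most windows.

**Lemma 2.1.** *Let $G\subseteq[n]$ with $|G|=n-r$, and let $\varphi:\Sigma^k\to[n]$ be such that $t\mapsto\varphi(x_t)$ is injective on $G$. Given $\varphi$, another $O(\Phi(r))$ bits describe an MPHF for $X$. If $t,t+1\in G$ and $\varphi(x_{t+1})=\varphi(x_t)+1$, then $t$ is not a break of this MPHF.*

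*Proof.* The set $E=K\setminus\{x_t:t\in G\}$ has at most $r$ elements. Mark $E$ in $K$ and build an MPHF $f_E$ for it. Also store the $r$ values of $[n]$ that $\varphi$ does not use on $G$. For $x\in E$, return $n-r+f_E(x)$. For any other key, return $\varphi(x)$ minus the number of unused values below it. ∎

## 3 More Related Work

**Minimizer-Based Hashing.** The *minimizer* of a $k$-mer is its smallest substring of a given length under a fixed order [15, 16]. LPHash [14] groups adjacent $k$-mers with the same minimizer and applies an MPHF to the minimizers. It stores run lengths and minimizer positions in arrays, and omits some entries by sorting the runs into four types. We keep its plan of hashing one shared substring per run, adding an offset, and treating ambiguous runs separately. SSHash [13] also supports membership queries, but stores the strings themselves.

**Sampling Schemes.** Our rule for cutting a string is that of closed syncmers [3] and string synchronizing sets [9]. The idea of subdividing a long, locally determined interval into pieces of equal length comes from the mod-minimizer [6]. Kille et al. [10] bound the density of forward sampling schemes from below. Their bound restricts how often a scheme samples, but not the size of an arbitrary MPHF.

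**Other Representations.** Chikhi et al. [2] prove space lower bounds for navigating de Bruijn graphs. An MPHF need not report the neighbors of a $k$-mer, so those bounds do not apply. Sampled indexes for long patterns, such as [11], use space comparable to our worst-case upper bound in addition to the text.

## 4 TileHash

Assume that $g$ is at least a sufficiently large constant, and set

$$w=\lfloor g-3\log_\sigma g\rfloor,\qquad q=\lceil4\log_\sigma k\rceil,\qquad b=\lfloor(k-q+1)/3\rfloor .$$

Then $w\ge g/2$ and $b=\Theta(k)$.

**Cuts.** Choose a uniformly random order on $\Sigma^q$ and store it in $\mathrm{poly}(k)$ bits. Position $i$ is a *cut* if the smallest of the $q$-mers starting at $i,\dots,i+b$ occurs at $i$ or at $i+b$. It may occur elsewhere too. We only consider positions for which all these $q$-mers exist.

**Lemma 4.1.** *Any $b$ consecutive positions contain a cut. Each position is a cut with probability $O(1/k)$.*

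*Proof.* For the positions $j,\dots,j+b-1$, let $p$ be the start of a smallest $q$-mer among those starting in $[j,j+2b-1]$. If $p<j+b$, then $p$ is a cut. Otherwise $p-b$ is a cut.

By (1), the $b+1$ $q$-mers that decide a position are distinct except with probability at most $k^2\sigma^{-q}\le k^{-2}$. If they are distinct, the position is a cut with probability $2/(b+1)$. ∎

**Tiles.** Consecutive cuts $c<c'$ define the *segment* $\{t:c\le t+b-1<c'\}$. We divide each segment, starting from the left, into *tiles* of $w$ indices. The last tile of a segment may be shorter.

The window $x_t$ contains the $q$-mers starting at $t,\dots,t+3b-1$. It therefore determines the last cut in $[t,t+b-1]$ and the first cut in $[t+b,t+2b-1]$, relative to $t$. These two cuts define its segment. Hence **the $k$-mer alone determines the length $\ell$ of its tile and its offset $\omega\in\{0,\dots,\ell-1\}$ in that tile.**

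All windows of a tile share a substring of length $k-\ell+1$, which we call the *core*. The window $x$ at offset $\omega$ finds the core as $x[\ell-\omega..k-\omega]$.

**Tables.** A tile is *good* if it lies inside $[n]$ and its core occurs only once in $X$. For each $\ell\in[w]$, let $z_\ell$ be the number of good tiles of length $\ell$. We store an MPHF $f_\ell$ for their cores, together with the number $\beta_\ell=\sum_{j<\ell}jz_j$. A query computes

$$\varphi(x)=\beta_\ell+\ell\cdot\big(f_\ell(\mathrm{core})-1\big)+\omega+1 .$$

This maps the good tiles to disjoint intervals of $[n]$ and keeps the order within each tile. Here and below, undefined or out-of-range results are replaced by 1. Finally, we apply Lemma 2.1 with $G$ the union of the good tiles.

## 5 Analysis

We begin with the upper bound, which is short. Most of the section is devoted to the lower bound.

**Theorem 5.1.** *Let $g$ be at least a sufficiently large constant, and put $\Delta=\log(g)/g+g/k$. With probability at least $1/2$, TileHash takes at most $(\log e+O(\Delta)+o(1))\,n/g$ bits and has at most $(1+O(\Delta))\,n/g$ breaks. Queries take time $O(k)$, and construction takes expected time $O(nk)$.*

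*Proof.* Call a window *plain* if each of its $w$ substrings of length $k-w+1$ occurs only once in $X$. By (1) and the choice of $w$,

$$\Pr(x_t\text{ is not plain})\le w\cdot2n\cdot\sigma^{-(k-w+1)}=2w\sigma^{w-1-g}\le g^{-2}.\tag{2}$$

If the core of a tile occurs twice, none of its windows is plain. At most two tiles cross an end of $[n]$. So the number $r$ of windows outside good tiles has expectation at most $n/g^2+2w$.

By Lemma 4.1, the expected number of segments is $O(n/k)$. By Markov's inequality, with probability at least $1/2$ there are $O(n/k)$ segments and $r=O(n/g^2)$. Each segment has at most one short tile, so the number of good tiles is

$$z\le n/w+O(n/k)=(1+O(\Delta))\,n/g .$$

The functions $f_\ell$ with $z_\ell>\sqrt n$ take at most $(\log e+o(1))z$ bits together. The other $f_\ell$, the numbers $\beta_\ell$ and the order on $\Sigma^q$ take $n^{1/2+o(1)}=o(n/g)$ bits. The repair takes $O(\Phi(r))=O(n\log(g)/g^2)$ bits. There are at most $z+2r$ breaks.

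A query computes sliding-window minima, a constant number of fingerprints and one rank. This takes time $O(k+\log n)=O(k)$. The construction finds the unique cores with a suffix tree and builds the structures of Section 2. ∎

For the lower bound, we fix a function, reveal $X$ from left to right, and bet that each window receives a value not used before. An MPHF wins nearly all these bets. The following standard likelihood-ratio inequality says that large winnings are unlikely.

**Lemma 5.2.** *Fix indices $t_1<\dots<t_I$ in $[n]$ and numbers $s_i\in[k]$ with $t_i-s_i\ge t_{i-1}$ for $i\ge2$. Call the last $s_i$ characters of $x_{t_i}$ fresh. Let $W_i:\Sigma^k\to[0,\infty)$ be determined by the characters of $X$ that precede them. Let $Z_i$ be the average of $W_i$ over the $k$-mers that share their first $k-s_i$ characters with $x_{t_i}$. Then, with $0/0=0$,*

$$\Pr\Big(\prod_{i}\frac{W_i(x_{t_i})}{Z_i}\ge\lambda\Big)\le\frac1\lambda\qquad\text{for all }\lambda>0.$$

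*Proof.* Condition on everything before the fresh characters of $x_{t_i}$. This fixes $W_i$, $Z_i$ and all earlier factors. The $i$-th factor has conditional expectation at most 1. So the product has expectation at most 1, and Markov's inequality applies. ∎

The difficulty is that a window is far from uniform given the past, since only about $g$ of its $k$ characters are fresh. We handle this by keeping the bet unchanged for a long epoch. Within an epoch, the non-fresh prefixes are almost evenly distributed, and this controls the denominators $Z_i$ on average.

The next lemma lets every window produce $d$ values. Only Appendix A needs $d>1$.

**Lemma 5.3.** *For every $\eta\in(0,1)$ there are $\delta>0$ and $a\in\mathbb N$ with the following property. Let $g\ge0$, let $s=\lceil g\rceil+a$, and let $n$ be large. There is a set of* balanced *strings of probability at least $7/8$ such that, for all $d\ge1$ and all $H:\Sigma^k\times[d]\to[dn]$,*

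$$\Pr\Big(X\text{ is balanced and }|H(K\times[d])|\ge(1-\delta)dn\Big)\le s\,e^{-(1-\eta)n/s}.$$

*Proof.* Let $\delta=1/J$ for an integer $J\ge10$ that is large in terms of $\eta$. Choose $a$ with $\delta\sigma^a/2\ge(16/\delta)^2$. For large $n$ we have $s\le k\le\delta n$.

**Balanced Strings.** Put $L=\lfloor\delta n\rfloor$. For $0\le j<J$, *epoch* $j$ consists of the indices $jL+1,\dots,(j+1)L$. The *prefix* of a window consists of its first $k-s$ characters. There are $P=\sigma^{k-s}$ possible prefixes, and

$$\mu:=L/P\ge\delta\sigma^{s-g}/2\ge(16/\delta)^2 .$$

Call $t$ *active* if it lies in an epoch and the prefix of $x_t$ belongs to at most $\lceil\mu\rceil$ windows $x_{t'}$ with $t'\le t$ in that epoch. Call $X$ *balanced* if at most $\delta n$ indices are inactive.

Let $C_p$ count the windows with prefix $p$ in one epoch. By (1), $\mathbb E\sum_pC_p^2=L+L(L-1)/P$. Hence $\mathbb E\sum_p(C_p-\mu)^2\le L$. The epoch has at most $\sum_p|C_p-\mu|$ inactive indices. By Cauchy–Schwarz, this has expectation at most

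$$\sqrt{PL}=L/\sqrt\mu\le\delta L/16.$$

The expected total number of inactive indices is at most $\delta n/16+J\le\delta n/8$. So $X$ is balanced with probability at least $7/8$.

**The Bets.** Let $\pi(v)$ be the fraction of $\Sigma^k\times[d]$ that $H$ maps to $v$. Let

$$U_j=\{H(x_t,i):1\le t\le jL-s,\ i\in[d]\}.$$

For values $v$ with $\pi(v)>0$ and for $k$-mers $x$, define

$$u_j(v)=\delta+\frac{(1-\delta)\,\mathbf 1[v\notin U_j]}{\pi(v)\,(dn-|U_j|)},\qquad W_j(x)=\frac1d\sum_{i=1}^du_j(H(x,i)).$$

The average of $W_j$ over $\Sigma^k$ is $\sum_v\pi(v)u_j(v)\le1$.

For active $t$ in epoch $j$, let $Z_t$ be the average of $W_j$ over the $k$-mers with the same prefix as $x_t$, and put $M_t=W_j(x_t)/Z_t$. For inactive $t$, put $M_t=1$, which corresponds to betting with a constant function.

Both $U_j$ and the activity of $t$ are determined before the last $s$ characters of $x_t$. So Lemma 5.2 applies to the product of the $M_t$ over each residue class modulo $s$. We now assume the event in the statement and bound the product of all $M_t$ from below.

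**Denominators.** Within an epoch, each prefix belongs to at most $\lceil\mu\rceil$ active windows. Since $W_j$ has average at most 1, the $Z_t$ of the epoch sum to at most $\lceil\mu\rceil P\le(1+\delta)L$. Using $\ln y\le y-1$, we obtain

$$\sum_{t\text{ active}}\ln Z_t\le(1+\delta)n-(1-\delta)n=2\delta n.\tag{3}$$

**Numerators.** Order the pairs $(t,i)\in[n]\times[d]$ lexicographically. A pair is *new* if its value $H(x_t,i)$ belongs to no earlier pair. It is *useful* if it is new and $t$ is active. At most $\delta dn$ pairs are not new, and at most $2\delta dn$ are not useful.

For $t$ in epoch $j$ we have $|U_j|\ge d(jL-s)-\delta dn$, and therefore

$$dn-|U_j|\le d(n-t+3\delta n).$$

The value $v$ of a useful pair $(t,i)$ is not in $U_j$. With $\psi(\theta)=-\ln(1-\theta+3\delta)$, it follows that

$$\ln u_j(v)\ge\ln(1-\delta)+\ln\frac1{dn\,\pi(v)}+\psi(t/n).\tag{4}$$

We sum the three terms of (4) over the useful pairs.

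- The first terms sum to at least $-2\delta dn$.
- Useful pairs have distinct values, so their $\pi(v)$ sum to at most 1. By $\ln(1/y)\ge1-y$, the second terms sum to at least $(1-2\delta)dn-dn=-2\delta dn$.
- The function $\psi$ is increasing and at most $\ln(1/\delta)$. So the third terms sum to at least $dn\int_0^1\psi-2\delta dn\ln(1/\delta)$, where

$$\int_0^1\psi=1-(1+3\delta)\ln(1+3\delta)+3\delta\ln(3\delta).$$

At most $\delta dn$ other pairs have active $t$, and each of them satisfies $\ln u_j(v)\ge\ln\delta$. By concavity, $\ln W_j(x_t)$ is at least the average of $\ln u_j(H(x_t,i))$ over $i$. Writing $j(t)$ for the epoch of $t$, we get

$$\sum_{t\text{ active}}\ln W_{j(t)}(x_t)\ge\big(1-O(\delta\ln(1/\delta))\big)\,n,\tag{5}$$

with an absolute constant in the $O$-term.

**Combining the Bounds.** For sufficiently small $\delta$, (3) and (5) give $\prod_tM_t\ge e^{(1-\eta)n}$. So one of the $s$ residue classes has product at least $e^{(1-\eta)n/s}$. Lemma 5.2 and a union bound over the classes finish the proof. ∎

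We can now determine the optimal space.

**Theorem 5.4.** *There is a constant $g_0$ such that $S(n,k)=\Theta(n/g)$ for $g\ge g_0$. If $g\to\infty$, then*

$$S(n,k)\ge(\log e-o(1))\,n/g .$$

*If moreover $g=o(\log n)$, then $S(n,k)=(\log e+o(1))\,n/g$, and this space is attained with at most $(1+o(1))\,n/g$ breaks.*

*Proof.* Fix $\eta$, take $\delta$ and $a$ from Lemma 5.3, and suppose that $\sigma^{-g}\le\delta/8$. With probability at least $7/8$, at most $\delta n$ windows are repeated.

Consider a $B$-bit scheme that succeeds with probability at least $1/2$. With probability at least $1/4$, the string is balanced and one of the scheme's functions takes at least $(1-\delta)n$ values on $K$. Lemma 5.3 with $d=1$ gives $1/4\le2^Bs\,e^{-(1-\eta)n/s}$. Hence

$$B\ge\frac{(1-\eta)\,n\log e}{g+a+1}-\log(4k).$$

Taking $\eta=1/2$ gives $B=\Omega(n/g)$ for $g\ge g_0$. If $g\to\infty$, the bound applies to every fixed $\eta$.

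The upper bounds follow from Theorem 5.1. We always have $\Delta=O(1)$, and $\Delta=o(1)$ when $g\to\infty$ and $g=o(\log n)$. ∎

## 6 Fewer Breaks = Tiles + Sampled Text

TileHash has at least about $n/g$ tiles, and each may cause a break. To get fewer breaks, we replace some of the tiles by a sample of the text. This is much more expensive, but it is optimal.

**Theorem 6.1.** *Let $g\to\infty$. For every constant $\alpha>0$,*

$$S(n,k,\alpha/g)=\big(\max\{0,1-\alpha\}+o(1)\big)\,\frac{n\log n}{k}.$$

For $g=o(\log n)$, Theorems 5.4 and 6.1 show a sharp threshold at $\alpha=1$. Above it, the cost per $k$-mer is $(\log e+o(1))/g$ and tends to zero. Below it, the cost tends to $(1-\alpha)\log\sigma$, a constant fraction of the cost of storing $X$.

*Proof.* Both directions use the estimate

$$\frac{n\log g}{g}=o\Big(\frac{n\log n}{k}\Big).\tag{6}$$

It holds because the ratio of $n\log(g)/g$ to $n\log(n)/k$ is $\frac{\log g}{\log n}+\frac{\log g}{g\log\sigma}$.

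**Upper Bound.** Fix $0<\alpha'<\min\{\alpha,1\}$, and let $w$ be as in Section 4. Let $n_2$ be the largest multiple of $w$ not exceeding $\alpha'n$, and put $n_1=n-n_2$. The first $n_1$ windows form the *head* and the others form the *tail*.

For the head, store $X[i]$ for all $i\le n_1+k-1$ with $(i\bmod k)<k-w+1$. Since $(k-w+1)\log\sigma=\log n+O(\log g)$, this takes $(1-\alpha'+o(1))\,n\log(n)/k$ bits.

Say that a $k$-mer *fits* at $t\le n_1$ if, placed at position $t$, it agrees with all stored characters that it covers. There are exactly $k-w+1$ of these. A head window fits at its own position. By (1), any given window fits at some position other than its own with probability at most $n\sigma^{-(k-w+1)}\le g^{-3}$.

Divide the tail into consecutive tiles of exactly $w$ windows. Mark their cores among all substrings of $X$ of length $k-w+1$, and store an MPHF $f$ for the set of cores. This takes $O(n\log(g)/g)$ bits. The cores start $w$ positions apart. So a plain tail window contains exactly one marked substring, whose location reveals the window's offset $\omega$.

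Let $\varphi(x)$ be the first position at which $x$ fits, if there is one. Otherwise, let

$$\varphi(x)=n_1+w\,(f(\mathrm{core})-1)+\omega+1.$$

Let $G$ index the plain windows that fit at no position other than their own. Then $t\mapsto\varphi(x_t)$ is injective on $G$. By (2) and Markov's inequality, $r=n-|G|=O(n/g^2)$ with probability at least $1/2$.

Lemma 2.1 gives an MPHF with at most $n_2/w+2r\le(\alpha'+o(1))\,n/g$ breaks. By (6), the space for the tail and the repair is negligible. Letting $\alpha'$ tend to $\min\{\alpha,1\}$ proves the upper bound.

**Lower Bound: Finding Jumps.** We may assume $\alpha<1$. Put $m=k-g=\log_\sigma n$. With probability $1-o(1)$, at most $n/g^2$ windows are repeated. Suppose that this holds and that $h$ is an MPHF for $X$ with at most $\alpha n/g$ breaks.

Delete the repeated windows from $[n]$ and split at the breaks. This leaves $R\le\alpha n/g+n/g^2+1$ intervals. Within each interval, $h$ increases by one per step.

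Consider an interval with $\lambda$ steps, and write $\lambda=jk+\rho$ with $0\le\rho<k$. Divide it into $j$ *jumps* of length $k$ and one of length $\rho$. Discard the last jump if $\rho\le g$. The lengths $s$ of the remaining jumps satisfy

$$\sum(s-g)=jm+\max\{0,\rho-g\}\ge\frac mk(\lambda-g).$$

Number the jumps of all intervals from left to right, and let jump $i$ lead from $t_i-s_i$ to $t_i$. The intervals have at least $n-n/g^2-R$ steps in total. Therefore

$$\sum_i(s_i-g)\ge\frac mk\Big(n-\frac n{g^2}-R(g+1)\Big)\ge\Gamma,\tag{7}$$

where $\Gamma=(1-\alpha-o(1))\,nm/k$ does not depend on $X$ or $h$. Moreover,

$$\text{the values }v_i=h(x_{t_i})\text{ are distinct, and }v_i=h(x_{t_i-s_i})+s_i.\tag{8}$$

**Lower Bound: Probability of the Jumps.** Now fix any function $h:\Sigma^k\to[n]$. Also fix a list of $I$ non-overlapping jumps with lengths in $(g,k]$ and $\sum_i(s_i-g)\ge\Gamma$. Then $I\le n/g$. Let $\pi(v)=|h^{-1}(v)|/\sigma^k$, and apply Lemma 5.2 with

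$$W_i(x)=\mathbf 1\big[h(x)=h(x_{t_i-s_i})+s_i\big].$$

If (8) holds, every $W_i(x_{t_i})$ equals 1, and

$$Z_i\le\pi(v_i)\sigma^{k-s_i}=n\pi(v_i)\,\sigma^{g-s_i}.$$

The $v_i$ are distinct, so the inequality of arithmetic and geometric means gives $\prod_in\pi(v_i)\le(n/I)^I\le g^{n/g}$. Hence (8) has probability at most $g^{n/g}\sigma^{-\Gamma}$.

A list of jumps is determined by its sets of start points and end points. So there are at most $(eg)^{2n/g}$ lists. A $B$-bit scheme must therefore satisfy

$$\tfrac12-o(1)\le2^B(eg)^{2n/g}g^{n/g}\sigma^{-\Gamma}.$$

By (6), this gives $B\ge(1-\alpha-o(1))\,n\log(n)/k$. ∎

## 7 Refinements, Variants and Future Directions

**Collections of Strings.** TileHash is correct on every input, including a collection of strings with $n$ windows in total. Randomness of the input is used only to bound the number $z$ of good tiles and the number $r$ of other windows. In general, the space is at most

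$$(\log e+o(1))z+O(\Phi(r))+n^{1/2+o(1)}$$

bits. Incomplete tiles contribute at most $2w$ to $r$ per string.

**Worst-Case Strings.** Some assumption on repeats is needed to reach $O(n/g)$ bits. For long $k$-mers, the worst strings cost a factor $\Theta(\log n)$ more than random ones. We prove the following in Appendix A.

**Theorem 7.1.** *Let $\log^2n\le k=n^{o(1)}$. The least $B$ for which one $B$-bit scheme succeeds on all strings is $\Theta(n\log(n)/k)$. The upper bound is attained by the MPHF that numbers the $k$-mers in order of first occurrence.*

**Query Time.** The upper bounds of Theorems 6.1 and 7.1 concern space only. Their decoders take time polynomial in $n$. We do not know whether the leading constant of Theorem 6.1 can be reached with $O(k)$ query time.

## 8 Conclusion and Future Work

For the $k$-mers of a random string, minimal perfect hashing costs a constant number of bits per $g=k-\log_\sigma n$ keys. When $1\ll g\ll\log n$, the constant is $\log_2e$. In that range, about $n/g$ breaks can be had at no extra leading-order cost, while any constant-factor reduction below this requires space linear in $n$.

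For $g=\Omega(\log n)$, our bounds on $S(n,k)$ differ by a constant factor, because the short tiles at the ends of segments are no longer negligible. The exact constant in this range remains open. Our results are asymptotic, and we have not implemented TileHash. How much it saves on real genomes at common values of $k$ is a question for experiments.

## References

[1] D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Monotone minimal perfect hashing: searching a sorted table with $O(1)$ accesses. SODA 2009.

[2] R. Chikhi, A. Limasset, S. Jackman, J. T. Simpson, P. Medvedev. On the representation of de Bruijn graphs. RECOMB 2014.

[3] R. Edgar. Syncmers are more sensitive than minimizers for selecting conserved $k$-mers in biological sequences. *PeerJ* 9, 2021.

[4] P. Elias. Efficient storage and retrieval by content and address of static files. *J. ACM* 21, 1974.

[5] M. L. Fredman, J. Komlós. On the size of separating systems and families of perfect hash functions. *SIAM J. Algebraic Discrete Methods* 5, 1984.

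[6] R. Groot Koerkamp, G. E. Pibiri. The mod-minimizer: a simple and efficient sampling algorithm for long $k$-mers. WABI 2024.

[7] T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.

[8] R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.* 31, 1987.

[9] D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.

[10] B. Kille, R. Groot Koerkamp, D. McAdams, A. Liu, T. J. Treangen. A near-tight lower bound on the density of forward sampling schemes. *Bioinformatics* 41(1), btae736.

[11] G. Loukides, S. P. Pissis. Bidirectional string anchors: a new string sampling mechanism. ESA 2021.

[12] K. Mehlhorn. On the program size of perfect and universal hash functions. FOCS 1982.

[13] G. E. Pibiri. Sparse and skew hashing of $k$-mers. *Bioinformatics* 38, 2022.

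[14] G. E. Pibiri, Y. Shibuya, A. Limasset. Locality-preserving minimal perfect hashing of $k$-mers. *Bioinformatics* 39, 2023. arXiv:2210.13097.

[15] M. Roberts, W. Hayes, B. R. Hunt, S. M. Mount, J. A. Yorke. Reducing storage requirements for biological sequence comparison. *Bioinformatics* 20, 2004.

[16] S. Schleimer, D. S. Wilkerson, A. Aiken. Winnowing: local algorithms for document fingerprinting. SIGMOD 2003.

## Appendix A: Worst-Case Strings

This appendix proves Theorem 7.1.

### A.1 Upper Bound

We store the shape of a de Bruijn graph of $X$ and the walk that $X$ takes through it, but few of the characters.

**A Graph with Few Branchings.** Let $p(j)$ be the number of distinct $j$-mers of $X$, and let $\tau=\lfloor k/4\rfloor$. Since $p(j)\le2n$ for all $j$, some $j\in[\lceil k/2\rceil,\lceil k/2\rceil+\tau-1]$ satisfies $p(j+1)-p(j)\le2n/\tau$. Note that $k-j\ge\tau$.

Let $D$ be the graph whose nodes are the $j$-mers of $X$ and whose edges are its $(j+1)$-mers. The string $X$ is a walk that uses every edge. Apart from the first and last node of this walk, all nodes have positive indegree and outdegree. The number of edges exceeds the number of nodes by at most $O(n/k)$. Hence the nodes with indegree or outdegree at least 2 have total degree $O(n/k)$.

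Call these nodes and the two ends of the walk *special*. The edges split into $O(n/k)$ paths between special nodes, which we call *arcs*. Declare $O(n/k)$ more nodes special so that every arc has at most $\tau$ edges.

**The Encoding.** Choose a fingerprint function with $O(\log n)$-bit values that is injective on the $j$-mers of $X$. We store three things:

1. The fingerprint of each special node.
2. For each arc, its endpoints, its length, the character appended by its first edge, and the character dropped by its last edge.
3. The nodes that $X$ visits at steps $0,j,2j,\dots$ and at its last step. A non-special node is named by its arc and its place on that arc.

This takes $O(n\log(n)/k)$ bits and determines $D$ as an abstract graph.

**Decoding.** Between two nodes there is at most one walk of any given length up to $j$, because the two $j$-mers cover the string that the walk spells. So the third item determines the entire walk of $X$, and hence the walk of every window.

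A query $x\in K$ corresponds to a walk with $k-j\ge\tau$ edges, which must visit a special node. The decoder finds the first such visit using the fingerprints. It recovers the preceding part of the walk from the dropped character, and the following part from the appended characters.

Distinct $k$-mers have distinct walks. The decoder can therefore find the first occurrence of $x$ and return its rank among all first occurrences.

### A.2 Lower Bound

We stretch a random string of constant surplus. Take $\delta$ and $a$ from Lemma 5.3 for $\eta=1/2$, and fix a positive integer $g_1$ with $\sigma^{-g_1}\le\delta/16$.

**Parameters.** Let $d$ be the least positive integer with $d\sigma^{\lfloor k/d\rfloor-g_1}\le n$. Put

$$n'=\sigma^{\lfloor k/d\rfloor-g_1},\qquad k'=\lceil k/d\rceil.$$

The defining inequality gives $k/d=O(\log n)$. It is satisfied by $\lceil2k/\log_\sigma n\rceil$, because $k=n^{o(1)}$. Thus $d=\Theta(k/\log n)$.

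Since $k\ge\log^2n$, we have $d\ge2$ and $k/(d-1)-k/d=O(1)$. The minimality of $d$ now gives $dn'=\Omega(n)$, and so $n'=\Omega(n\log(n)/k)$. The surplus $k'-\log_\sigma n'$ is $g_1$ or $g_1+1$.

**The Strings.** Let $Y$ be a uniformly random string of length $n'+k'-1$, with windows $y_1,\dots,y_{n'}$ of length $k'$. Set $X[dt]=Y[t]$ whenever both positions exist. Fill the rest of $X$ with a fixed character $0$.

For $t\in[n']$ and $i\in[d]$, the window $x_{d(t-1)+i}$ contains the first $\lfloor k/d\rfloor$ or $k'$ characters of $y_t$. It equals $F(y_t,i)$ for a function $F$ that does not depend on $Y$. The remaining windows contribute at most $k$ distinct $k$-mers, so $|K|\le dn'+k$.

Among the first $dn'$ windows, two with different $i$ can be equal only if both consist of zeros. By (1), two with the same $i$ are equal with probability at most $\sigma^{-\lfloor k/d\rfloor}$. So each of these windows is repeated with probability at most $n'\sigma^{-\lfloor k/d\rfloor}\le\delta/16$. With probability at least $7/8$, at most $\delta dn'/2$ of them are repeated.

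**Counting.** Consider a $B$-bit scheme that succeeds on all strings. For each of its functions $h$, define

$$H(y,i)=\min\{h(F(y,i)),\,dn'\}.$$

Suppose that $h$ is an MPHF for $X$ and that the bound on repeats holds. Then $H$ takes at least $(1-\delta/2)dn'-k\ge(1-\delta)dn'$ values on the pairs $(y_t,i)$.

The string $Y$ is balanced with probability at least $7/8$. Applying Lemma 5.3 to $Y$ gives

$$3/4\le2^Bs\,e^{-n'/(2s)},\qquad s\le g_1+a+1 .$$

Hence $B=\Omega(n')=\Omega(n\log(n)/k)$. ∎
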